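\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sd}{\mathcal{S}^2}
\newcommand{\Hd}{\mathbb{H}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ef}{\mathcal{E}^f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Doubly reflected BSDEs with irregular barriers\\ and $\Ef$-Dynkin games: a short proof}
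\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorova, Imkeller, Ouknine and Quenez proved that a doubly reflected BSDE with a Lipschitz driver and merely optional barriers is well posed in a general filtration under Mokobodzki's condition. We give a short proof of this theorem, with the same assumptions. The solution comes from minimizing a linear functional over the pairs of supermartingales which appear in Mokobodzki's condition. Uniqueness and the contraction estimate come from Fubini's theorem. No Snell envelope, one-barrier equation, coupled system or change of variables formula is needed. We then identify the solution with the value of an $\Ef$-Dynkin game. For completely irregular barriers, the original identification needs a correction in the treatment of ties. We prove the corrected statement and compute the value of the original game.
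\end{abstract}

\section{Introduction}

Non-linear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Reflection on one continuous barrier was added in \cite{EKPPQ}, and on two continuous barriers $\xi\le\zeta$ in \cite{CK}. For one barrier, right-continuity was first relaxed in \cite{GIOOQ}, and all regularity was removed in \cite{GIOQ1}. Doubly reflected BSDEs (DRBSDEs) with merely optional barriers are the subject of the paper \cite{GIOQ} by Grigorova, Imkeller, Ouknine and Quenez. Its main theorem says that there is exactly one solution when the driver is Lipschitz and some difference of two nonnegative strong supermartingales lies between the barriers (Mokobodzki's condition). Other integrability and growth conditions are treated in \cite{KRS,KR1,KR2}, and mean-field equations in \cite{BR}.

The existence proofs in \cite{GIOQ,KRS,KR1} all follow the method of Bismut \cite{Bismut} (see also \cite{ALM,KQC}). One first solves the equation with one irregular barrier. This calls for the aggregation of the Snell envelope and a study of its Mertens decomposition (cf.\ \cite[Section 3]{GIOQ1}). One then solves a coupled system of two such equations by monotone iteration, and shows that the difference of the two components solves the DRBSDE. The \emph{a priori} estimates of \cite{GIOQ} rest on the Gal'chouk--Lenglart formula and the Burkholder--Davis--Gundy inequalities. Snell envelopes and the Gal'chouk--Lenglart formula are also the tools of the recent one-barrier work \cite{EOO}.

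In the first part of this paper, we prove the main theorem of \cite{GIOQ} (Theorem \ref{main} below) without any of these steps. The pairs $(X,X')$ of nonnegative strong supermartingales with $\xi\le X-X'\le\zeta$ form a set which is stable under countable infima. So one of them minimizes $E\int_0^T(X_t+X'_t)\,dt$. If the compensator of $X$ grew while $X-X'$ stayed away from $\xi$, we could remove a small part of it and lower the minimum. This is the Skorokhod condition, apart from the right jumps, which are set by an explicit formula. For the estimates, we square the finite variation part of the difference of two solutions instead of the difference itself. The main result that we quote is the classical Mertens decomposition, which the earlier proofs also use.

Several ingredients have antecedents. The minimality of Bismut's pair is known \cite{KQC,GIOQ}; there it is a by-product of the iteration, whereas here it is the starting point, as in Perron's method. Our perturbation is in the spirit of Maingueneau's argument for Snell envelopes \cite{Maing}. The covering by countably many intervals is taken from \cite{GIOQ1}, which follows \cite[Theorem D.13]{KS}. Lemma \ref{energy} is a form of Meyer's energy formula \cite[Chapter VI]{DM2}, and weighted estimates without It\^o's formula appear in \cite{EKH}.

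In the second part, we turn to the two theorems of \cite{GIOQ} on $\Ef$-Dynkin games. We keep the $\eps$-optimal strategies of \cite{DQS,GIOQ} and reduce the verification to one lemma. When $\xi$ and $-\zeta$ are right upper-semicontinuous, we recover the theorem of \cite[Section 4.1]{GIOQ}. The theorem of \cite[Section 4.2]{GIOQ}, which identifies the solution with the value of a game over stopping systems, is false as stated (Example \ref{counter}). We show that it holds for all barriers once ``stopping at $t$'' is given priority over ``stopping just after $t$''. We also show that the original game always has a value, and we determine exactly when this value is the solution. We do not revisit the corollaries and applications of \cite{GIOQ}.

Section \ref{prelim} fixes the notation and lists the classical results that we use. Section \ref{drbsde} proves existence and uniqueness, and Section \ref{games} treats the games. Two standard computations are carried out in the Appendix.

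\section{Preliminaries}\label{prelim}

The setting is that of \cite{GIOQ}. We fix $T>0$ and a probability space with a complete right-continuous filtration $(\F_t)_{t\le T}$. It carries a Brownian motion $W$ and an independent Poisson random measure $N$, both relative to $(\F_t)$. The compensator of $N$ is $dt\otimes\nu(de)$, where $\nu$ is $\sigma$-finite on $\mathbb{R}^n\setminus\{0\}$, and $\tilde N$ is the compensated measure. Our notation is as follows.
\begin{itemize}
\item $\T_\theta$ is the set of stopping times with values in $[\theta,T]$.
\item $L^2_\nu=L^2(\nu)$, with norm $\|\cdot\|_\nu$ and scalar product $\langle\cdot,\cdot\rangle_\nu$.
\item $\Hd$ and $\Hd_\nu$ consist of the predictable elements of $L^2(dP\otimes dt)$ and of $L^2(dP\otimes dt\otimes d\nu)$.
\item $\Sd$ is the space of optional processes $\phi$ with $\esssup_{\tau\in\T_0}|\phi_\tau|\in L^2$.
\item $\M^2$ is the space of c\`adl\`ag square integrable martingales starting from $0$. Its subspace $\M^{2,\perp}$ consists of those strongly orthogonal to $W$ and to all integrals of elements of $\Hd_\nu$ against $\tilde N$.
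\item $\phi_-$ and $\phi_+$ are the processes of left and right limits of $\phi$, with $\phi_{T+}:=\phi_T$.
\end{itemize}
Relations between processes hold up to evanescence. By the section theorem, inequalities between optional processes may be checked at stopping times, and $\esssup_\tau|\phi_\tau|=\sup_t|\phi_t|$ for optional $\phi$. D\'ebuts of progressive sets are stopping times. For these facts see \cite[Chapter IV]{DM1}. We also use three textbook results.
\begin{itemize}
\item[(F1)] Each $M\in\M^2$ can be written in exactly one way as
\begin{equation}\label{rep}
M_t=\int_0^tZ_s\,dW_s+\int_0^t\!\!\int k_s(e)\,\tilde N(ds,de)+h_t
\end{equation}
with $(Z,k,h)\in\Hd\times\Hd_\nu\times\M^{2,\perp}$ \cite[III.4.24]{JS}.
\item[(F2)] Let $M\in\M^2$, and let $a$ be adapted and right-continuous with total variation in $L^2$. Then $E\int(M_T-M_s)\,da_s=0$. If $a$ is predictable, then $E\int(M_T-M_{s-})\,da_s=0$ as well \cite[VI.57]{DM2}.
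\item[(F3)] The two parts of the pathwise Jordan decomposition of a predictable right-continuous process of finite variation are predictable, and are carried by complementary predictable sets \cite[I.3.3 and I.3.13]{JS}.
\end{itemize}

\begin{definition}[Lipschitz driver]
A \emph{Lipschitz driver} is a real function $f(\omega,t,y,z,k)$, jointly measurable for the predictable $\sigma$-algebra in $(\omega,t)$ and the Borel $\sigma$-algebra in $(y,z,k)\in\mathbb{R}^2\times L^2_\nu$, such that $f(\cdot,0,0,0)\in\Hd$ and, for some constant $L$, $dP\otimes dt$-a.e.\ and for all arguments,
\[
|f(t,y,z,k)-f(t,y',z',k')|\le L\,(|y-y'|+|z-z'|+\|k-k'\|_\nu).
\]
\end{definition}

Let $\V$ be the space of predictable processes $V$ with $V_0=0$ and total variation in $L^2$. They need not be right-continuous. Each $V\in\V$ splits as $V=a+c_-$, where $c_t:=\sum_{s\le t}(V_{s+}-V_s)$ and $c_{0-}:=0$. Both $a$ and $c$ are right-continuous, $a$ is predictable and $c$ is adapted. For $\phi$ with left and right limits, we put
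\[
\int_t^T\phi\star dV:=\int_{]t,T]}\phi_{s-}\,da_s+\int_{[t,T[}\phi_s\,dc_s .
\]

\begin{lemma}[Energy inequality]\label{energy}
Let $V\in\V$ and $M\in\M^2$ be such that $y_t:=V_T-V_t-(M_T-M_t)$ is adapted. Then, for each $t\in[0,T]$,
\[
E[y_t^2]+E[(M_T-M_t)^2]=E[(V_T-V_t)^2]\le2E\int_t^Ty\star dV .
\]
\end{lemma}

\begin{proof}
The equality holds because $y_t$ is orthogonal to $M_T-M_t$. Now fix $\omega$ and order $[0,T]\times\{0,1\}$ lexicographically. Let $\mu$ be the signed measure equal to $da$ on $[0,T]\times\{0\}$ and to $dc$ on $[0,T]\times\{1\}$. Then $\mu\{v\ge(s,0)\}=V_T-V_{s-}$ and $\mu\{v\ge(s,1)\}=V_T-V_s$. Integrate the identity $1=\one_{v\ge u}+\one_{u\ge v}-\one_{u=v}$ against $\mu\otimes\mu$ over $u,v\ge(t,1)$. The diagonal contributes a sum of squares, so
\[
(V_T-V_t)^2\le2\int_t^T(V_T-V)\star dV=2\int_t^Ty\star dV+2\int_t^T(M_T-M)\star dV .
\]
The last term has mean zero by (F2).
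\end{proof}

A \emph{strong supermartingale} is a process $X\in\Sd$ such that $E[X_\tau|\F_\sigma]\le X_\sigma$ for all $\sigma\le\tau$ in $\T_0$.

\begin{lemma}[Mertens decomposition]\label{mertens}
A nonnegative strong supermartingale $X$ can be written $X=X_0+M-K$, where $M\in\M^2$ and $K\in\V$ is nondecreasing. In particular, $X$ has left and right limits, and $X-X_+=K_+-K\ge0$.
\end{lemma}

With $M$ a c\`adl\`ag martingale and $K$ predictable, nondecreasing and integrable, this is \cite[Appendix I, Theorem 20]{DM2}. The square integrability is also classical, and we recall its proof in the Appendix.

\section{Doubly reflected BSDEs with irregular barriers}\label{drbsde}

\subsection{Definition and first properties}

Two processes $\xi,\zeta\in\Sd$ form an \emph{admissible pair} if $\xi\le\zeta$ and $\xi_T=\zeta_T$. For $t>0$ we set $\overline\xi_t:=\limsup_{s\uparrow t,\,s<t}\xi_s$ and $\underline\zeta_t:=\liminf_{s\uparrow t,\,s<t}\zeta_s$. For nondecreasing right-continuous processes, $dA\perp dA'$ means that the two measures are carried by complementary optional sets. The next two definitions come from \cite{GIOQ}.

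\begin{definition}\label{def}
A \emph{solution} of the DRBSDE with parameters $(f,\xi,\zeta)$ is a process $(Y,Z,k,h,A,C,A',C')$ in $\Sd\times\Hd\times\Hd_\nu\times\M^{2,\perp}\times(\Sd)^4$ with the following properties. The last four components are nondecreasing and right-continuous. The processes $A,A'$ are predictable with $A_0=A'_0=0$, and $C,C'$ are purely discontinuous with $C_{0-}=C'_{0-}=0$. With $M$ given by \eqref{rep}, $K:=A+C_-$ and $K':=A'+C'_-$,
\begin{gather}
Y_t=\xi_T+\int_t^Tf(s,Y_s,Z_s,k_s)\,ds-(M_T-M_t)+(K_T-K_t)-(K'_T-K'_t),\label{eq}\\
\xi\le Y\le\zeta,\label{between}\\
\int_0^T\one_{\{Y_{t-}>\overline\xi_t\}}\,dA_t=\int_0^T\one_{\{Y_{t-}<\underline\zeta_t\}}\,dA'_t=0,\label{skA}\\
(Y-\xi)\,\Delta C=(\zeta-Y)\,\Delta C'=0,\label{skC}\\
dA\perp dA',\qquad dC\perp dC'.\label{sing}
\end{gather}
\end{definition}

Jumps of $C$ and $C'$ at time $T$ do not enter \eqref{eq}. As is implicit in \cite{GIOQ}, they are taken to be zero. By \eqref{eq} we have $Y-Y_+=\Delta C-\Delta C'$. Hence \eqref{skC} gives
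\begin{equation}\label{right}
Y\le Y_+\ \text{ on }\{Y>\xi\},\qquad Y\ge Y_+\ \text{ on }\{Y<\zeta\}.
\end{equation}
In view of \eqref{between}, this says that
\begin{equation}\label{clip}
Y=(Y_+\vee\xi)\wedge\zeta .
\end{equation}

\begin{definition}[Mokobodzki's condition]
Let $\mathcal{D}$ be the set of pairs $(X,X')$ of nonnegative strong supermartingales such that $\xi\le X-X'\le\zeta$. The pair $(\xi,\zeta)$ satisfies \emph{Mokobodzki's condition} if $\mathcal{D}\neq\emptyset$.
\end{definition}

\begin{remark}\label{sign}
Nonnegativity is no restriction here, since one can add the martingale $E[\,|X_T|+|X'_T|\mid\F_t]$ to both processes. In particular, \eqref{eq} and \eqref{between} show that Mokobodzki's condition is necessary for a solution to exist.
\end{remark}

From now on, $(\xi,\zeta)$ is an admissible pair satisfying Mokobodzki's condition.

\subsection{The case of a driver which does not depend on the solution}

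\subsubsection{Existence by minimization}

\begin{proposition}[Existence]\label{exist}
For each $g\in\Hd$, the DRBSDE with parameters $(g,\xi,\zeta)$ has a solution.
\end{proposition}

\begin{proof}
Let $G_t:=\int_0^tg_s\,ds$. By Remark \ref{sign}, the pair $(\xi+G,\zeta+G)$ satisfies Mokobodzki's condition: replace $(X,X')\in\mathcal{D}$ by $(X-\int_0^\cdot g^-_s\,ds,\ X'-\int_0^\cdot g^+_s\,ds)$. Subtracting $G$ from the first component of a solution for $(0,\xi+G,\zeta+G)$ gives a solution for $(g,\xi,\zeta)$. So we may assume that $g=0$.

\medskip\noindent\textbf{Step 1: a minimizer.}
A countable infimum of nonnegative strong supermartingales is a nonnegative strong supermartingale. The inequalities $X\ge X'+\xi$ and $X'\ge X-\zeta$ also pass to infima. Hence the componentwise infimum $(U,U')$ of a minimizing sequence for
\[
\mathcal{D}\ni(X,X')\longmapsto E\int_0^T(X_t+X'_t)\,dt
\]
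belongs to $\mathcal{D}$ and is a minimizer.

\medskip\noindent\textbf{Step 2: the right jumps.}
Set
\[
X:=U_+\vee(U'_++\xi),\qquad X':=U'_+\vee(U_+-\zeta),\qquad Y:=X-X'.
\]
Since $U_+\le U$ and $U'_++\xi\le U'+\xi\le U$, we have $U_+\le X\le U$, and therefore $X_+=U_+$. For $\sigma\le\tau$ in $\T_0$, the Mertens decomposition of $U$ gives
\[
E[X_\tau|\F_\sigma]\le E[U_\tau|\F_\sigma]\le U_{\sigma+}\le X_\sigma\quad\text{on }\{\sigma<\tau\}.
\]
So $X$ is a nonnegative strong supermartingale. The same statements hold for $X'$ and $U'$. The definition of $X$ and $X'$ now reads
\begin{equation}\label{jumps}
X-X_+=(\xi-Y_+)^+,\qquad X'-X'_+=(Y_+-\zeta)^+ .
\end{equation}
Subtracting, we get $Y=(Y_+\vee\xi)\wedge\zeta$. Thus $(X,X')\in\mathcal{D}$. This pair lies below $(U,U')$, so it is again a minimizer.

Write the Mertens decompositions as $X=X_0+M^1-A-C_-$ and $X'=X'_0+M^2-A'-C'_-$. By \eqref{jumps}, $dC$ is carried by $\{Y_+<\xi\}$, where $Y=\xi$, and $dC'$ is carried by $\{Y_+>\zeta\}$, where $Y=\zeta$. These optional sets are disjoint. This proves \eqref{skC} and $dC\perp dC'$.

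\medskip\noindent\textbf{Step 3: the Skorokhod condition \eqref{skA}.}
Fix rationals $q\in[0,T[$ and $\eps>0$. Let
\[
\tau=\tau^\eps_q:=\inf\{t\ge q:\ Y_t\le\xi_t+\eps\},
\]
which is at most $T$ because $Y_T=\xi_T$. Define the right-continuous processes
\[
B_t:=(A_{t\wedge\tau}-A_{t\wedge q})\wedge\eps,\qquad m_t:=E[B_T|\F_t],\qquad R:=(m-B)\one_{[q,T]} .
\]
We have $0\le B\le m\le\eps$, and $m=B$ on $[\tau,T]$ because $B_T=B_\tau$. Hence $0\le R\le\eps\one_{[q,\tau[}$, and so $\xi\le Y-R\le\zeta$. Moreover, as $B=0$ on $[0,q]$,
\[
X-R=(X_0+M^1-m)-(A-B+C_-)+m\one_{[0,q[}\,.
\]
The first bracket is a martingale, the second is nondecreasing, and the last term is a nonnegative martingale killed at time $q$. So $X-R$ is a strong supermartingale. It is nonnegative since its terminal value is $X_T$. Therefore $(X-R,X')\in\mathcal{D}$.

Minimality forces $E\int_0^TR_t\,dt=0$, hence $R_q=0$ by right-continuity. Since $E[R_q]=E[B_T]$, we get $B_T=0$. In other words, $dA$ does not charge $]q,\tau^\eps_q]$.

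If $Y_{t-}(\omega)>\overline\xi_t(\omega)$, there are rationals $q<t$ and $\eps>0$ such that $Y(\omega)>\xi(\omega)+\eps$ on $[q,t[$, and then $t\in\,]q,\tau^\eps_q(\omega)]$. The set $\{Y_->\overline\xi\}$ is thus covered by countably many $dA$-null intervals. This is the first half of \eqref{skA}. The second half follows by symmetry, since $(X',X)$ is a minimizer for the barriers $(-\zeta,-\xi)$.

\medskip\noindent\textbf{Step 4: conclusion.}
Replace $(A,A')$ by the Jordan decomposition of $A-A'$. This only decreases the two measures, so \eqref{skA} is preserved, and now $dA\perp dA'$ by (F3). Finally, (F1) applied to $M^1-M^2$ provides $(Z,k,h)$, and \eqref{eq} holds because $Y_T=\xi_T$.
\end{proof}

\subsubsection{Uniqueness}

\begin{lemma}[A priori estimate]\label{estimate}
For $i=1,2$, consider a solution with parameters $(g^i,\xi,\zeta)$, where $g^i\in\Hd$. Write $\tilde Y:=Y^1-Y^2$, and likewise for the other processes. Then, for each $t\in[0,T]$,
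\begin{equation}\label{apriori}
E[\tilde Y_t^2]+E[(\tilde M_T-\tilde M_t)^2]\le2E\int_t^T\tilde Y_s\,\tilde g_s\,ds .
\end{equation}
If $g^1=g^2$, the two solutions coincide.
\end{lemma}

\begin{proof}
Apply Lemma \ref{energy} to $\tilde M$ and $V:=\int_0^\cdot\tilde g_s\,ds+K^1-K^2-K'^1+K'^2$, for which $y=\tilde Y$. By \eqref{between}--\eqref{skC}, we have $Y^1_-\le\overline\xi\le Y^2_-$ a.e.\ for $dA^1$, and $Y^1=\xi\le Y^2$ a.e.\ for $dC^1$. Hence $\int_t^T\tilde Y\star dK^1\le0$. In the same way, the contributions of $-K^2$, $-K'^1$ and $K'^2$ are nonpositive. This proves \eqref{apriori}.

Let $g^1=g^2$. Taking $t=0$ gives $\tilde M=0$, so the components $(Z,k,h)$ agree by (F1). Also $\tilde Y$ vanishes at rational times and at $T$. Thus $Y^1_+=Y^2_+$, and $Y^1=Y^2$ by \eqref{clip}. Equation \eqref{eq} then determines $K-K'$. Its right jumps determine $C-C'$, and hence $A-A'$. By \eqref{sing}, the pairs $(A,A')$ and $(C,C')$ are the Jordan decompositions of these differences.
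\end{proof}

\subsection{The case of a general Lipschitz driver}

We can now prove the main theorem of \cite[Section 3.3]{GIOQ}.

\begin{theorem}[Existence and uniqueness]\label{main}
For every Lipschitz driver $f$ and every admissible pair $(\xi,\zeta)$ satisfying Mokobodzki's condition, the DRBSDE with parameters $(f,\xi,\zeta)$ has exactly one solution $(Y,Z,k,h,A,C,A',C')$.
\end{theorem}

\begin{proof}
Let $\beta:=2+3L^2$. We write $\|\cdot\|_\beta$ for the $L^2$ norms on $\Hd$, on $\Hd_\nu$ and on the Hilbert space $\mathcal{B}:=\Hd\times\Hd\times\Hd_\nu$, with $dt$ replaced by $e^{\beta t}dt$. For $u\in\mathcal{B}$, Proposition \ref{exist} and Lemma \ref{estimate} give a unique solution with driver $g_t:=f(t,u_t)$. Put $\Phi(u):=(Y_-,Z,k)\in\mathcal{B}$. Since $Y=Y_-$ a.e.\ for $dP\otimes dt$, the solutions for $(f,\xi,\zeta)$ correspond one-to-one to the fixed points of $\Phi$.

Let $u^1,u^2\in\mathcal{B}$. The second term in \eqref{apriori} is at least $E\int_t^T(\tilde Z_s^2+\|\tilde k_s\|_\nu^2)\,ds$. Integrate \eqref{apriori} against the measure $\delta_0(dt)+\beta e^{\beta t}dt$, which gives mass $e^{\beta s}$ to $[0,s]$. We obtain
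\[
\beta\|\tilde Y\|_\beta^2+\|\tilde Z\|_\beta^2+\|\tilde k\|_\beta^2\le2\|\tilde Y\|_\beta\|\tilde g\|_\beta\le(\beta-1)\|\tilde Y\|_\beta^2+\frac{\|\tilde g\|_\beta^2}{\beta-1}.
\]
As $\|\tilde g\|_\beta^2\le3L^2\|u^1-u^2\|_\beta^2$, it follows that
\[
\|\Phi(u^1)-\Phi(u^2)\|_\beta^2\le\frac{3L^2}{1+3L^2}\,\|u^1-u^2\|_\beta^2 .
\]
So $\Phi$ is a contraction and has exactly one fixed point.
\end{proof}

\section{Links with $\Ef$-Dynkin games}\label{games}

Let $\theta\le S$ in $\T_0$ and $\eta\in L^2(\F_S)$. The \emph{conditional $f$-expectation} $\Ef_{\theta,S}[\eta]$ is the value at time $\theta$ of the square integrable solution of the non-reflected BSDE with driver $f$, terminal time $S$ and terminal value $\eta$. As in \cite{GIOQ}, the games are studied under the following condition.

\begin{assumption}\label{royer}
There are a constant $\kappa$ and a map $(\omega,t,y,z,k_1,k_2)\mapsto\gamma_t^{y,z,k_1,k_2}\in L^2_\nu$, jointly measurable for the predictable and Borel $\sigma$-algebras, such that $dP\otimes dt$-a.e.\ and for all arguments,
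\[
f(t,y,z,k_1)-f(t,y,z,k_2)\ge\langle\gamma_t^{y,z,k_1,k_2},k_1-k_2\rangle_\nu,\qquad
\gamma_t^{y,z,k_1,k_2}\ge-1,\qquad\|\gamma_t^{y,z,k_1,k_2}\|_\nu\le\kappa .
\]
\end{assumption}

In this section $Y$, $K$ and $K'$ refer to the solution from Theorem \ref{main}. The next lemma is proved in the Appendix by the usual linearization (cf.\ \cite{Royer,QS}).

\begin{lemma}[Verification]\label{verif}
Let $\theta\le S$ in $\T_0$, $\eta\in L^2(\F_S)$ and $\eps\ge0$.
\begin{itemize}
\item[(i)] If $K_S=K_\theta$ and $Y_S\le\eta+\eps$, then $Y_\theta\le\Ef_{\theta,S}[\eta]+e^{LT}\eps$.
\item[(ii)] If $K'_S=K'_\theta$ and $Y_S\ge\eta-\eps$, then $Y_\theta\ge\Ef_{\theta,S}[\eta]-e^{LT}\eps$.
\end{itemize}
\end{lemma}

For $t<T$, let $\hat\xi_t:=\limsup_{s\downarrow t,\,s>t}\xi_s$ and $\check\zeta_t:=\liminf_{s\downarrow t,\,s>t}\zeta_s$, and let $\hat\xi_T=\check\zeta_T:=\xi_T$. These processes are progressive \cite[IV.90]{DM1}, and $\hat\xi\le Y_+\le\check\zeta$. So \eqref{right} implies
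\begin{equation}\label{right2}
Y\le\check\zeta\ \text{ on }\{Y>\xi\},\qquad Y\ge\hat\xi\ \text{ on }\{Y<\zeta\}.
\end{equation}
Given $\theta\in\T_0$ and $\eps>0$, we set, following \cite{GIOQ},
\begin{align*}
\tau^\eps&:=\inf\{t\ge\theta:\ Y_t\le\xi_t+\eps\},& H^\eps&:=\{Y_{\tau^\eps}\le\xi_{\tau^\eps}+\eps\},\\
\sigma^\eps&:=\inf\{t\ge\theta:\ Y_t\ge\zeta_t-\eps\},& G^\eps&:=\{Y_{\sigma^\eps}\ge\zeta_{\sigma^\eps}-\eps\}.
\end{align*}

\begin{lemma}\label{flat}
The process $K$ is constant on $[\theta,\tau^\eps]$, and $Y_{\tau^\eps}\le\hat\xi_{\tau^\eps}+\eps$ outside $H^\eps$. The process $K'$ is constant on $[\theta,\sigma^\eps]$, and $Y_{\sigma^\eps}\ge\check\zeta_{\sigma^\eps}-\eps$ outside $G^\eps$.
\end{lemma}

\begin{proof}
We have $Y>\xi+\eps$ on $[\theta,\tau^\eps[$, hence $Y_-\ge\overline\xi+\eps$ on $]\theta,\tau^\eps]$. By \eqref{skA} and \eqref{skC}, $K_{\tau^\eps}=K_\theta$. Outside $H^\eps$ the infimum which defines $\tau^\eps$ is not attained, so $Y_{\tau^\eps+}\le\hat\xi_{\tau^\eps}+\eps$. On the same event, $Y_{\tau^\eps}\le Y_{\tau^\eps+}$ by \eqref{right}. The second statement is symmetric.
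\end{proof}

\subsection{The case of right upper-semicontinuous $\xi$ and $-\zeta$}

A maximizer chooses $\tau\in\T_\theta$ and a minimizer chooses $\sigma\in\T_\theta$. The payoff is $I(\tau,\sigma):=\xi_\tau\one_{\tau\le\sigma}+\zeta_\sigma\one_{\sigma<\tau}$.

\begin{theorem}[Value over stopping times]\label{usc}
Under Assumption \ref{royer}, suppose that $\xi$ and $-\zeta$ are right upper-semicontinuous. Then, for all $\theta\in\T_0$, $\eps>0$ and $\tau,\sigma\in\T_\theta$,
\begin{equation}\label{saddle}
\Ef_{\theta,\tau\wedge\sigma^\eps}[I(\tau,\sigma^\eps)]-e^{LT}\eps\ \le\ Y_\theta\ \le\ \Ef_{\theta,\tau^\eps\wedge\sigma}[I(\tau^\eps,\sigma)]+e^{LT}\eps .
\end{equation}
Consequently the game has the value $Y_\theta$, that is,
\[
Y_\theta=\essinf_{\sigma\in\T_\theta}\esssup_{\tau\in\T_\theta}\Ef_{\theta,\tau\wedge\sigma}[I(\tau,\sigma)]=\esssup_{\tau\in\T_\theta}\essinf_{\sigma\in\T_\theta}\Ef_{\theta,\tau\wedge\sigma}[I(\tau,\sigma)].
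\]
\end{theorem}

\begin{proof}
Here $\hat\xi\le\xi$ and $\check\zeta\ge\zeta$, so Lemma \ref{flat} gives $Y_{\tau^\eps}\le\xi_{\tau^\eps}+\eps$ and $Y_{\sigma^\eps}\ge\zeta_{\sigma^\eps}-\eps$. Together with \eqref{between}, this yields $Y_{\tau^\eps\wedge\sigma}\le I(\tau^\eps,\sigma)+\eps$ and $Y_{\tau\wedge\sigma^\eps}\ge I(\tau,\sigma^\eps)-\eps$. Now \eqref{saddle} follows from Lemmas \ref{verif} and \ref{flat}. Letting $\eps\to0$ gives $\essinf\esssup\le Y_\theta\le\esssup\essinf$, and $\esssup\essinf\le\essinf\esssup$ always holds.
\end{proof}

\subsection{The general irregular case}

A \emph{stopping system} \cite{GIOQ} is a pair $\rho=(\tau,H)$ with $\tau\in\T_0$, $H\in\F_\tau$ and $\{\tau=T\}\subset H$. It is a special case of the divided stopping times of \cite{EK}: the player stops at $\tau$ on $H$, and just after $\tau$ on $H^c$. In the game starting at $\theta$, the maximizer chooses $\rho=(\tau,H)$ and the minimizer chooses $\delta=(\sigma,G)$, with $\tau,\sigma\in\T_\theta$. The payoff in \cite{GIOQ} is
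\[
I(\rho,\delta):=\xi^u_\rho\one_{\tau\le\sigma}+\zeta^l_\delta\one_{\sigma<\tau},\quad\text{where}\quad
\xi^u_\rho:=\xi_\tau\one_H+\hat\xi_\tau\one_{H^c},\quad\zeta^l_\delta:=\zeta_\sigma\one_G+\check\zeta_\sigma\one_{G^c}.
\]
It is evaluated by $\Ef_{\theta,\tau\wedge\sigma}$, and the value is defined as in Theorem \ref{usc}. The theorem of \cite[Section 4.2]{GIOQ} asserts that this value is always $Y_\theta$. This fails in the following example.

\begin{example}\label{counter}
Let $f=0$ and $\xi=\zeta=\one_{]0,T]}$. Mokobodzki's condition holds with $X=1$ and $X'=\one_{\{0\}}$. Necessarily $Y=\xi$, so $Y_0=0$. However, $I\le1$, and $\rho=(0,\emptyset)$ gives $I(\rho,\delta)=\hat\xi_0=1$ for every $\delta$. The value at time $0$ is therefore $1$.
\end{example}

The cause is the event $\{\tau=\sigma\}\cap H^c\cap G$. There the minimizer stops at $\sigma$ and the maximizer only just after, yet $I$ treats the maximizer as the first to stop. (Ties are also given to the maximizer in \cite{KR1,KR2}.) We therefore put
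\[
J(\rho,\delta):=\zeta_\sigma\ \text{ on }\{\tau=\sigma\}\cap H^c\cap G,\qquad J(\rho,\delta):=I(\rho,\delta)\ \text{ elsewhere}.
\]
Both payoffs belong to $L^2(\F_{\tau\wedge\sigma})$, and both reduce to $I(\tau,\sigma)$ when $H=G=\Omega$.

\begin{theorem}[Value over stopping systems]\label{systems}
Under Assumption \ref{royer}, let $\theta\in\T_0$, $\eps>0$, $\rho^\eps:=(\tau^\eps,H^\eps)$ and $\delta^\eps:=(\sigma^\eps,G^\eps)$. For all stopping systems $\rho=(\tau,H)$ and $\delta=(\sigma,G)$ with $\tau,\sigma\in\T_\theta$,
\begin{equation}\label{saddle2}
\Ef_{\theta,\tau\wedge\sigma^\eps}[J(\rho,\delta^\eps)]-e^{LT}\eps\ \le\ Y_\theta\ \le\ \Ef_{\theta,\tau^\eps\wedge\sigma}[J(\rho^\eps,\delta)]+e^{LT}\eps .
\end{equation}
Hence the game with payoff $J$ has the value $Y_\theta$. If $\hat\xi\le\zeta$, both statements also hold with $I$ in place of $J$.
\end{theorem}

\begin{proof}
By Lemma \ref{flat}, $Y_{\tau^\eps}\le\xi^u_{\rho^\eps}+\eps$. Against $\rho^\eps$, both $I$ and $J$ pay $\zeta^l_\delta$ only within $G\cup\{Y_\sigma>\xi_\sigma\}$. On that event $Y_\sigma\le\zeta^l_\delta$, by \eqref{between} and \eqref{right2}. Hence
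\begin{equation}\label{low}
Y_{\tau^\eps\wedge\sigma}\le\min\{I(\rho^\eps,\delta),J(\rho^\eps,\delta)\}+\eps .
\end{equation}
Likewise $Y_{\sigma^\eps}\ge\zeta^l_{\delta^\eps}-\eps$. Against $\delta^\eps$, the payoff $J$ pays $\xi^u_\rho$ only within
\[
H\cup\{\tau<\sigma^\eps\}\cup\big(\{\tau=\sigma^\eps\}\setminus G^\eps\big)\ \subset\ H\cup\{Y_\tau<\zeta_\tau\}.
\]
On that event $Y_\tau\ge\xi^u_\rho$, by \eqref{between} and \eqref{right2}. Hence
\begin{equation}\label{up}
Y_{\tau\wedge\sigma^\eps}\ge J(\rho,\delta^\eps)-\eps .
\end{equation}
If $\hat\xi\le\zeta$, then $I\le J$, and \eqref{up} holds for $I$ too. We conclude by Lemmas \ref{verif} and \ref{flat}, as for Theorem \ref{usc}.
\end{proof}

It remains to describe the original game when the inequality $\hat\xi\le\zeta$ fails.

\begin{proposition}[Value for the original payoff]\label{original}
Under Assumption \ref{royer}, the game over stopping systems with payoff $I$ has a value at each $\theta\in\T_0$. This value is $Y^\sharp_\theta$, where $Y^\sharp$ is the first component of the solution with parameters $(f,\xi,\zeta\vee\hat\xi)$. It equals $Y_\theta$ for all $\theta$ if and only if $\hat\xi\le\zeta$.
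\end{proposition}

\begin{proof}
The progressive process $\zeta^\sharp:=\zeta\vee\hat\xi$ differs from $\zeta$ only within $\{Y_+\ne Y\}$, which is a countable union of graphs of stopping times. So $\zeta^\sharp$ is optional, and $(\xi,\zeta^\sharp)$ is an admissible pair satisfying Mokobodzki's condition. Since $\hat\xi\le\zeta^\sharp$ and $\zeta\le\zeta^\sharp$, the payoff $J$ built from $(\xi,\zeta^\sharp)$ dominates $I$. By \eqref{up} and Lemma \ref{verif}(ii), both applied to $Y^\sharp$, the upper value is at most $Y^\sharp_\theta$.

For the lower value, let $\rho:=(\tau,H)$ with
\[
\tau:=\inf\{t\ge\theta:\ Y^\sharp_t\le(\xi_t\vee\hat\xi_t)+\eps\},\qquad H:=\{Y^\sharp_\tau\le\xi_\tau+\eps\}.
\]
By Lemma \ref{flat}, the process $K$ associated with $Y^\sharp$ is constant on $[\theta,\tau]$. Outside $H$ we have $Y^\sharp_\tau\le\hat\xi_\tau+\eps$. This is clear if the infimum is attained. Otherwise it follows from \eqref{right}, because the upper limit of $\xi\vee\hat\xi$ from the right is $\hat\xi$. On $[\theta,\tau[$ we have $\hat\xi<Y^\sharp\le\zeta^\sharp$, so $Y^\sharp\le\zeta$ there, and then $Y^\sharp\le Y^\sharp_+\le\check\zeta$ by \eqref{right}. Thus $Y^\sharp_{\tau\wedge\sigma}\le I(\rho,\delta)+\eps$ for all $\delta$. By Lemma \ref{verif}(i), the lower value is at least $Y^\sharp_\theta$.

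If $\hat\xi\le\zeta$, then $Y^\sharp=Y$. Conversely, the system $(\theta,\{\theta=T\})$ guarantees $\hat\xi_\theta$ to the maximizer. If the value is $Y_\theta$ for all $\theta$, then $\hat\xi_\theta\le Y_\theta\le\zeta_\theta$ for all $\theta$, and $\zeta^\sharp=\zeta$ by the section theorem.
\end{proof}

\paragraph{Conclusion}
1.~Existence for the DRBSDE with irregular barriers follows from one minimization and the Mertens decomposition. 2.~Uniqueness and the passage to Lipschitz drivers follow from the single inequality \eqref{apriori}. 3.~Under Assumption \ref{royer}, the solution is the value of the game over stopping times when $\xi$ and $-\zeta$ are right upper-semicontinuous. For arbitrary barriers, it is the value of the game over stopping systems in which ties are resolved in chronological order.

\section{Appendix}

\paragraph{Square integrability in Lemma \ref{mertens}.}
This is the Garsia--Neveu argument. Let $K^n:=K\wedge n\in\V$ and $y^n_t:=E[K^n_T|\F_t]-K^n_t$. For $\tau\in\T_0$ we have $y^n_\tau\le E[K_T-K_\tau|\F_\tau]\le X_\tau$, so $y^n\le X$. Lemma \ref{energy} gives $E[(K^n_T)^2]\le2E[K^n_T\sup_tX_t]$, hence $\|K^n_T\|_{L^2}\le2\|\sup_tX_t\|_{L^2}$. Letting $n\to\infty$, we get $K_T\in L^2$, and then $M_T\in L^2$. \qed

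\paragraph{Proof of Lemma \ref{verif}.}
Consider the solution of the DRBSDE and the solution of the BSDE which defines $\Ef_{\cdot,S}[\eta]$. Label them $1,2$ in case (i) and $2,1$ in case (ii). Let $y,z,k,m$ be the differences (first minus second) of their components $Y,Z,k,M$. In both cases $y_S\le\eps$, and we must show that $y_\theta\le e^{LT}\eps$. On $[\theta,S]$, the process
\[
y+\int_0^\cdot\varphi_t\,dt-m,\qquad\text{where }\ \varphi_t:=f(t,Y^1_{t-},Z^1_t,k^1_t)-f(t,Y^2_{t-},Z^2_t,k^2_t),
\]
is nondecreasing, since up to a constant it is $K'$ in case (i) and $K$ in case (ii).

Take difference quotients of $f$ in its two real variables, and use Assumption \ref{royer} with the arguments $(Y^2_{t-},Z^2_t,k^2_t,k^1_t)$. This gives predictable processes $\alpha,b,\gamma$ such that, $dP\otimes dt$-a.e.\ on $]\theta,S]$,\footnote{The null sets for the two bounds in Assumption \ref{royer} may be allowed to depend on the arguments. Let $(\gamma^j)$ be dense in $\{\gamma\in L^2_\nu:\gamma\ge-1,\ \|\gamma\|_\nu\le\kappa\}$. By continuity and separability, $f(t,y,z,k_1)-f(t,y,z,k_2)\le\sup_j\langle\gamma^j,k_1-k_2\rangle_\nu$ outside a single null set. Choosing the first $j$ which attains the supremum within $r>0$ adds at most $rTe^{LT}$ to the final bound, and $r$ is arbitrary.}
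\[
\varphi\le\alpha y_-+bz+\langle\gamma,k\rangle_\nu,\qquad|\alpha|,|b|\le L,\qquad\gamma\ge-1,\qquad\|\gamma\|_\nu\le\kappa .
\]
Set them to zero outside $]\theta,S]$, and define
\[
D:=\exp\int_0^\cdot\alpha_t\,dt,\qquad n:=\int_0^\cdot b_t\,dW_t+\int_0^\cdot\!\!\int\gamma_t(e)\,\tilde N(dt,de),\qquad\mu:=\int_0^\cdot\one_{]\theta,S]}(t)\,D_t\,dm_t .
\]
Then $d\langle m,n\rangle_t=(b_tz_t+\langle\gamma_t,k_t\rangle_\nu)\,dt$. Since $D$ is positive and absolutely continuous, integration by parts gives
\begin{equation}\label{ibp}
D_Sy_S-y_\theta\ \ge\ \mu_S-\langle\mu,n\rangle_S .
\end{equation}

Let $\Lambda$ be the stochastic exponential of $n$. It is nonnegative because $\Delta n\ge-1$. It is a square integrable martingale because $d\langle n\rangle_t\le(L^2+\kappa^2)\,dt$, and $\Lambda_\theta=1$. By integration by parts, $\Lambda\,(\mu-\langle\mu,n\rangle)$ is a local martingale. It is a martingale because both factors lie in $\Sd$, and it vanishes at $\theta$. Multiplying \eqref{ibp} by $\Lambda_S$ and conditioning on $\F_\theta$, we obtain $y_\theta\le E[\Lambda_SD_Sy_S|\F_\theta]\le e^{LT}\eps$. \qed

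\end{document}
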